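\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}
  {\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{proof}[1][Proof]
  {\begin{trivlist}\item[]{\bf #1.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\II}{\int_0^t\!\!\int_E}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A short proof of the scaling limits for the block counting process
and the fixation line of a class of $\Lambda$-coalescents}

\begin{abstract}
\noindent Let $N^{(n)}$ count the blocks of a $\Lambda$-coalescent started
with $n$ blocks, and assume that
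$\int u^{-1}|\Lambda-b\lambda|(\dd u)<\infty$ for some $b\ge0$, where
$\lambda$ is Lebesgue measure. M\"ohle and Vetter showed, by way of
generators, that $(\log N_t^{(n)}-e^{-bt}\log n)_{t\ge0}$ has an
Ornstein--Uhlenbeck type limit in the Skorohod space. We give a short pathwise
proof. When both processes are built from the same Poisson random measure, they
solve the same linear equation, up to an error which is controlled by the first
two moments of the binomial distribution. This yields locally uniform
convergence in probability. The same argument applies to the fixation line.

\vspace{2mm}
\noindent Keywords: block counting process; coalescent; coupling; fixation
line; Langevin equation; Ornstein--Uhlenbeck type process; Poisson random
measure.

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; Secondary
60F17, 60J27.
\end{abstract}

\section{Introduction}

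Let $\Lambda$ be a finite measure on $[0,1]$. In the $\Lambda$-coalescent of
Pitman \cite{pitman} and Sagitov \cite{sagitov}, whenever $k$ blocks are
present, each collection of $j\ge2$ of them merges at rate
$\int u^{j-2}(1-u)^{k-j}\Lambda(\dd u)$. If there are initially $n$ blocks,
their number evolves as a Markov chain $N^{(n)}=(N^{(n)}_t)_{t\ge0}$ on
$\{1,\ldots,n\}$, the \emph{block counting process}, with transition rates
\[
  q_{k,j}=\binom{k}{j-1}\int_{[0,1]}u^{k-j-1}(1-u)^{j-1}\Lambda(\dd u),
  \qquad 1\le j<k.
\]
Its Siegmund dual is H\'enard's \emph{fixation line} \cite{henard}. This is the
increasing Markov chain $L^{(n)}=(L^{(n)}_t)_{t\ge0}$ with $L_0^{(n)}=n$ and
transition rates
\[
  \gamma_{k,k+j}=\binom{k+j}{j+1}\int_{[0,1]}u^{j-1}(1-u)^k\Lambda(\dd u),
  \qquad j,k\in\nz.
\]

For coalescents with dust, $N^{(n)}/n$ has a functional limit as $n\to\infty$
\cite{gaisermoehle}. For the Bolthausen--Sznitman coalescent, where $\Lambda$
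is uniform, $N_t^{(n)}/n^{e^{-t}}$ converges almost surely for each fixed $t$
\cite{baurbertoin,goldschmidtmartin}, and functional limits for both chains
were obtained in \cite{kuklamoehle,moehle}. M\"ohle and Vetter \cite{mv} found
a common generalization of the functional results, which is the subject of this
note, and extended it to a class of $\Xi$-coalescents in \cite{mvxi}. Both
papers treat the block counting process by proving uniform convergence of
generators. In \cite{mv} this involves a core for the limiting generator, a
passage to time-space processes, a second core for these, an equicontinuity
argument, and a general convergence theorem for Markov processes.

The proof given here needs none of these steps and no tightness argument. We
construct the limit $X$ and the chain $N^{(n)}$ from one Poisson random measure.
Then $X$ solves a Langevin equation, and the centered logarithm of $N^{(n)}$
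solves the same equation with a remainder. Two binomial moments and Doob's
inequality show that the remainder is small, and Gronwall's lemma finishes the
proof.

The method has clear precedents. The Poisson construction is due to Pitman
\cite{pitman}. For coalescents with dust, which is the case $b=0$ below,
$\log N^{(n)}$ was coupled with a subordinator by Gnedin, Iksanov and Marynych
\cite{gim}, and with a drifted subordinator by Kersting, Schweinsberg and
Wakolbinger \cite[Theorem 10]{ksw}. For coalescents that come down from
infinity, Berestycki, Berestycki and Limic \cite{bbl} split the logarithm of
the number of blocks into a drift and a martingale. Limic and Talarczyk
\cite{lt} wrote the number of blocks as an integral against the marked Poisson
measure used below, and derived an Ornstein--Uhlenbeck type limit at small
times. The approaches of \cite{ksw} and \cite{lt} are the closest to ours. The
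idea of comparing $\Lambda$ with $b\lambda$ is taken from \cite{mv}; here it is
needed only to evaluate one sequence of numbers. What this note adds is the
observation that the Poisson representation reduces the theorem of \cite{mv} to
the elementary Lemma \ref{lem_key}. No result from the papers named in this
paragraph is used in the proofs.

Section \ref{sec_results} states the results and Section \ref{sec_limit}
constructs the limits. The main theorem is proved in Section \ref{sec_main},
and its counterpart for the fixation line in Section \ref{sec_fix}. The
appendix records the textbook facts on Poisson integrals that we use.

\vspace{2mm}
\noindent\textbf{Notation.} We write $\lambda$ for Lebesgue measure on $[0,1]$,
$x\wedge y:=\min(x,y)$ and $x^+:=\max(x,0)$. The harmonic numbers
$H_k:=\sum_{i=1}^k1/i$ satisfy $H_k=\log k-\Psi(1)+o(1)$, where $\Psi$ is the
digamma function. The space $D_\rz[0,\infty)$ of c\`adl\`ag paths carries the
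Skorohod topology.

\section{Results}\label{sec_results}

As in \cite{mv}, the finite measure $\Lambda$ satisfies
$\Lambda(\{0\})=\Lambda(\{1\})=0$ throughout, and we impose the following
condition on the total variation measure $|\Lambda-b\lambda|$.

\vspace{2mm}
\noindent\textbf{Assumption A.} For some $b\ge0$,
$\int_{(0,1)}u^{-1}|\Lambda-b\lambda|(\dd u)<\infty$.

\vspace{2mm}
\noindent Under this assumption put
\begin{align}
  a&:=b(1+\Psi(1))-\int_{(0,1)}u^{-1}(\Lambda-b\lambda)(\dd u),\label{eq_a}\\
  \psi(x)&:=iax+\int_{(0,1)}\big(e^{ix\log(1-u)}-1+ixu\big)u^{-2}\Lambda(\dd u),
  \qquad x\in\rz.\label{eq_psi}
\end{align}
The first assertion of each of the next two theorems is due to M\"ohle and
Vetter \cite{mv}. The second assertion is the stronger form that we prove.

\begin{theorem}\label{thm_main}
Let Assumption A hold and put $X_t^{(n)}:=\log N_t^{(n)}-e^{-bt}\log n$. As
$n\to\infty$, $X^{(n)}$ converges in distribution in $D_\rz[0,\infty)$ to the
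time-homogeneous Markov process $X$ determined by $X_0=0$ and
\begin{equation}\label{eq_X_law}
\begin{split}
  \me(f(X_{s+t})\,|\,X_s=x)&=\me(f(e^{-bt}x+X_t)),\\
  \me(e^{ixX_t})&=\exp\Big(\int_0^t\psi(e^{-br}x)\,\dd r\Big),
\end{split}
\end{equation}
for $s,t\ge0$, $x\in\rz$ and bounded measurable $f$. Moreover, all these
processes can be realized on one probability space in such a way that, for
every $T>0$,
\begin{equation}\label{eq_ucp}
  \sup_{t\le T}|X_t^{(n)}-X_t|\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

\begin{example}\rm
Coalescents with dust are those with $\int u^{-1}\Lambda(\dd u)<\infty$. For
them $b=0$, and $-X$ is a subordinator. The beta distribution with density
$b(1-u)^{b-1}$, $b>0$, satisfies Assumption A with the same $b$. The choice
$b=1$ gives the Bolthausen--Sznitman coalescent.
\end{example}

\begin{theorem}\label{thm_fix}
Let Assumption A hold and put $Y_t^{(n)}:=\log L_t^{(n)}-e^{bt}\log n$. As
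$n\to\infty$, $Y^{(n)}$ converges in distribution in $D_\rz[0,\infty)$ to the
time-homogeneous Markov process $Y$ determined by $Y_0=0$ and
\begin{equation}\label{eq_Y_law}
\begin{split}
  \me(f(Y_{s+t})\,|\,Y_s=y)&=\me(f(e^{bt}y+Y_t)),\\
  \me(e^{iyY_t})&=\exp\Big(\int_0^t\psi(-e^{br}y)\,\dd r\Big).
\end{split}
\end{equation}
Moreover, on the probability space of Theorem \ref{thm_main},
$\sup_{t\le T}|Y_t^{(n)}-Y_t|\to0$ in probability for every $T>0$.
\end{theorem}

\section{The limiting process}\label{sec_limit}

Let $E:=(0,1)\times(0,1)^\nz$. We write its points as $z=(u,v)$ with
$v=(v_1,v_2,\ldots)$, and equip $E$ with the measure
\[
  \mu(\dd z):=u^{-2}\Lambda(\dd u)\,\lambda^{\otimes\nz}(\dd v).
\]
Let $M$ be a Poisson random measure on $(0,\infty)\times E$ with intensity
$\dd s\,\mu(\dd z)$. Denote its compensated version by $\Mt$ and its augmented
filtration by $(\mathcal F_t)_{t\ge0}$. Time integrals $\int_0^t$ extend over
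$(0,t]$.

The function $g(x):=\log(1-x)+x$ satisfies
\begin{equation}\label{eq_g}
  1\wedge|g(x)|\le2x^2,\qquad 0\le x<1.
\end{equation}
Indeed, $|g(x)|=\sum_{j\ge2}x^j/j\le x^2/(2(1-x))\le2x^2$ for $x\le3/4$, while
$2x^2>1$ for $x>3/4$. Since $\int_Eu^2\,\dd\mu=\Lambda([0,1])<\infty$, Lemma
\ref{lem_poisson} shows that
\begin{equation}\label{eq_Z}
  Z_t:=at+\II g(u)\,\dd M-\II u\,\dd\Mt,\qquad t\ge0,
\end{equation}
is a well-defined c\`adl\`ag process, the first integral being an absolutely
convergent sum. Put
\[
  X_t:=\int_0^te^{-b(t-r)}\,\dd Z_r=Z_t-b\int_0^te^{-b(t-r)}Z_r\,\dd r,
  \qquad Y_t:=-\int_0^te^{b(t-r)}\,\dd Z_r,
\]
where the integrals with respect to $Z$ are pathwise Riemann--Stieltjes
integrals. The next lemma is the standard description of Ornstein--Uhlenbeck
type processes; compare \cite[Section 17]{sato}.

\begin{lemma}\label{lem_limit}
The processes $X$ and $Y$ are c\`adl\`ag Markov processes which start at $0$
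and satisfy (\ref{eq_X_law}) and (\ref{eq_Y_law}), respectively. They solve
\begin{equation}\label{eq_langevin}
  X_t=Z_t-b\int_0^tX_s\,\dd s,\qquad Y_t=-Z_t+b\int_0^tY_s\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Restricting both integrals in (\ref{eq_Z}) to $\{u>\varepsilon\}$ gives a
compound Poisson process with drift. Its characteristic exponent is
(\ref{eq_psi}) with the integral taken over $(\varepsilon,1)$. Letting
$\varepsilon\to0$ shows that $Z$ is a L\'evy process with respect to
$(\mathcal F_t)$, with exponent $\psi$.

The function $t\mapsto\int_0^te^{-b(t-r)}Z_r\,\dd r$ is absolutely continuous
with derivative $X_t$ almost everywhere, which gives (\ref{eq_langevin}) for
$X$. The Riemann--Stieltjes sums $\sum_je^{-b(t-t_j)}(Z_{t_j}-Z_{t_{j-1}})$ for
$X_t$ have characteristic functions
$\exp(\sum_j(t_j-t_{j-1})\psi(e^{-b(t-t_j)}x))$, and passing to the limit gives
the second line of (\ref{eq_X_law}). Finally,
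$X_{s+t}-e^{-bt}X_s=\int_s^{s+t}e^{-b(s+t-r)}\,\dd Z_r$ is independent of
$\mathcal F_s$ and distributed as $X_t$. This is the Markov property and the
first line of (\ref{eq_X_law}). For $Y$, replace $(b,Z)$ by $(-b,-Z)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Given $z=(u,v)\in E$, call the index $i$ \emph{marked} if $v_i\le u$. Let
$B_k(z)$ be the number of marked indices in $\{1,\ldots,k\}$. If the marked
ones among $k$ blocks merge, the fraction of blocks lost is
\[
  U_k(z):=\frac{(B_k(z)-1)^+}{k}\in[0,1).
\]
Start $N=N^{(n)}$ at $n$, and at each point $(s,z)$ of $M$ set
\begin{equation}\label{eq_N}
  N_s:=N_{s-}\big(1-U_{N_{s-}}(z)\big).
\end{equation}
Only points with $B_n\ge2$ can have an effect, and they arrive at the finite
rate $\mu(B_n\ge2)\le\binom n2\Lambda([0,1])$. So $N$ is a Markov chain which
moves from $k$ to $j<k$ at rate $\mu(B_k=k-j+1)=q_{k,j}$. That is, $N$ is the
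block counting process.

Let $\me_u$ denote integration over $v$ for fixed $u\in(0,1)$. Then $B_k$ is
binomial with parameters $k$ and $u$, and we have the following three facts.
\begin{itemize}
\item[(a)] For every $u$, $U_k\to u$ for almost every $v$ as $k\to\infty$.
\item[(b)] $\me_u(U_k)\le u$ and $\me_u(U_k^2)\le u^2$.
\item[(c)] $\int_0^1\me_u(U_k)u^{-2}\,\dd u=H_k-1+o(1)$ as $k\to\infty$.
\end{itemize}
Here (a) is the law of large numbers, and (b) follows from $kU_k\le B_k$ and
$(kU_k)^2\le B_k(B_k-1)$. For (c), note that
\[
  \me_u(U_k)=u-\frac{1-(1-u)^k}{k}=\frac uk\sum_{j=0}^{k-1}\big(1-(1-u)^j\big),
\]
so the integral equals $k^{-1}\sum_{j=0}^{k-1}H_j=H_k-1$.

\begin{lemma}\label{lem_key}
As $k\to\infty$,
\begin{align*}
  \delta_k&:=\int_E\Big((U_k-u)^2+1\wedge|g(U_k)-g(u)|\Big)\,\dd\mu\to0,\\
  \varepsilon_k&:=b\log k-a-\int_EU_k\,\dd\mu\to0.
\end{align*}
\end{lemma}

\begin{proof}
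Let $F_k$ be the integrand in $\delta_k$, so that
$\delta_k=\int u^{-2}\me_u(F_k)\Lambda(\dd u)$. Since $F_k\le2$, (a) gives
$\me_u(F_k)\to0$ for every $u$. By (\ref{eq_g}), $F_k\le3(U_k^2+u^2)$, so (b)
gives $u^{-2}\me_u(F_k)\le6$. As $\Lambda$ is finite, $\delta_k\to0$ by
dominated convergence. Next,
\[
  \int_EU_k\,\dd\mu=b\int_0^1\me_u(U_k)u^{-2}\,\dd u
  +\int_{(0,1)}\frac{\me_u(U_k)}{u}\,u^{-1}(\Lambda-b\lambda)(\dd u).
\]
By (c), the first term is $b(\log k-1-\Psi(1))+o(1)$. By (a) and (b), the ratio
$\me_u(U_k)/u$ lies in $[0,1]$ and tends to $1$. By Assumption A and dominated
convergence, the second term therefore tends to
$\int u^{-1}(\Lambda-b\lambda)(\dd u)$. In view of (\ref{eq_a}), the sum is
$b\log k-a+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Step 1: the equation.} Take logarithms in (\ref{eq_N}), write
$\log(1-x)=g(x)-x$, and compensate the linear term. This gives
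\begin{align*}
  \log N_t-\log n
  &=\II g(U_{N_{s-}})\,\dd M-\II U_{N_{s-}}\,\dd\Mt
    -\int_0^t(b\log N_s-a-\varepsilon_{N_s})\,\dd s\\
  &=Z_t+R_t-b\int_0^t\log N_s\,\dd s,
\end{align*}
where, by (\ref{eq_Z}),
\begin{equation}\label{eq_R}
  R_t=\II\big(g(U_{N_{s-}})-g(u)\big)\,\dd M-\II(U_{N_{s-}}-u)\,\dd\Mt
  +\int_0^t\varepsilon_{N_s}\,\dd s.
\end{equation}
Adding $(1-e^{-bt})\log n=b\int_0^te^{-bs}\log n\,\dd s$ to both sides, we obtain
\[
  X_t^{(n)}=Z_t+R_t-b\int_0^tX_s^{(n)}\,\dd s.
\]
Subtract (\ref{eq_langevin}) and apply Gronwall's lemma to get, pathwise,
\begin{equation}\label{eq_gronwall}
  \sup_{s\le t}|X_s^{(n)}-X_s|\le e^{bt}\sup_{s\le t}|R_s|,\qquad t\ge0.
\end{equation}

\emph{Step 2: the remainder is small while there are many blocks.} Fix $T>0$.
For $n\ge3$ put
\[
  \tau_n:=T\wedge\inf\{t\ge0:N_t<\log n\},\qquad
  \eta_n:=\sup_{k\ge\log n}(\delta_k+|\varepsilon_k|).
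\]
Then $\eta_n\to0$ by Lemma \ref{lem_key}, and $N_{s-}\ge\log n$ for
$0<s\le\tau_n$. Apply Lemma \ref{lem_poisson}\,(i) to the first term of
(\ref{eq_R}) and Lemma \ref{lem_poisson}\,(ii) to the second, with the
integrands multiplied by $1_{\{s\le\tau_n\}}$. The third term is at most
$T\eta_n$ in absolute value for $t\le\tau_n$. Altogether,
\begin{equation}\label{eq_Rbound}
  \me\Big(1\wedge\sup_{t\le\tau_n}|R_t|\Big)
  \le T\eta_n+2\sqrt{T\eta_n}+T\eta_n\to0.
\end{equation}
By (\ref{eq_gronwall}), $\Delta_n:=\sup_{t\le\tau_n}|X_t^{(n)}-X_t|\to0$ in
probability.

\emph{Step 3: there are many blocks up to time $T$.} On $\{\tau_n<T\}$ we have
$N_{\tau_n}<\log n$, and hence
\[
  \Delta_n+\sup_{t\le T}|X_t|\ge-X^{(n)}_{\tau_n}>e^{-bT}\log n-\log\log n.
\]
The left-hand side is bounded in probability and the right-hand side tends to
infinity. Thus $\pr(\tau_n<T)\to0$, and (\ref{eq_ucp}) follows from Step 2.

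Locally uniform convergence implies convergence in the Skorohod topology.
Therefore $X^{(n)}\to X$ in $D_\rz[0,\infty)$ in probability, and so in
distribution. The law of $X$ was identified in Lemma \ref{lem_limit}.
\end{proof}

\begin{remark}
Assumption A was used only to show that $\varepsilon_k\to0$. Theorem
\ref{thm_main} thus holds whenever $\Lambda$ has no atoms at $0$ and $1$ and
$\int_EU_k\,\dd\mu=k^{-1}\sum_{j<k}(k-j)q_{k,j}=b\log k-a+o(1)$ for some
constants $b\ge0$ and $a\in\rz$. For convergence in distribution, conditions of
this type are studied in \cite{mvxi}.
\end{remark}

\section{Proof of Theorem \ref{thm_fix}}\label{sec_fix}

Let $W_k(z)$ be the number of marked indices that precede the $k$-th unmarked
one. For fixed $u$ it takes the value $j\ge0$ with the negative binomial
probability $p_j:=\binom{k+j-1}{j}u^j(1-u)^k$. Put
\[
  V_k:=\frac{(W_k-1)^+}{k+(W_k-1)^+}\in[0,1).
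\]
Start $L=L^{(n)}$ at $n$, and at each point $(s,z)$ of $M$ set
\begin{equation}\label{eq_L}
  L_s:=L_{s-}+(W_{L_{s-}}(z)-1)^+=\frac{L_{s-}}{1-V_{L_{s-}}(z)}.
\end{equation}
The chain leaves $k$ at the finite rate $\mu(W_k\ge2)=\mu(B_{k+1}\ge2)$, and it
moves to $k+j$ at rate $\mu(W_k=j+1)=\gamma_{k,k+j}$. Hence (\ref{eq_L})
defines the fixation line up to its explosion time $\zeta_n\le\infty$.

\begin{lemma}\label{lem_V}
Lemma \ref{lem_key} remains true with $V_k$ in place of $U_k$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem_key} used only (a)--(c), so we check these for
$V_k$. The law of large numbers gives $W_k/k\to u/(1-u)$, and (a) follows. From
$(j+1)p_{j+1}=(k+j)up_j$ we get, for $j\ge1$,
\[
  \frac{j}{k+j}\,p_{j+1}\le up_j,\qquad
  \Big(\frac{j}{k+j}\Big)^2p_{j+1}\le u\,\frac{j}{k+j}\,p_j\le u^2p_{j-1}.
\]
Summing over $j$ gives (b). Finally,
$\int_0^1p_{j+1}u^{-2}\,\dd u=k/(j(j+1))$ is a beta integral, so for $k\ge2$
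\[
  \int_0^1\me_u(V_k)u^{-2}\,\dd u=\sum_{j\ge1}\frac{k}{(k+j)(j+1)}
  =\frac{k}{k-1}(H_k-1).
\]
This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fix}]
Define $\delta_k$, $\varepsilon_k$, $\eta_n$ and $R$ as in Section
\ref{sec_main}, with $(V,L)$ in place of $(U,N)$. Fix $T>0$ and let now
$\tau_n:=T\wedge\inf\{t\ge0:L_t>e^n\}$. The level $e^n$ is passed after finitely
many jumps, so $\tau_n<\zeta_n$. By (\ref{eq_L}), the jumps of $-\log L$ are
$\log(1-V_{L_{s-}})$. The computation of Step 1 therefore gives, for
$t\le\tau_n$,
\[
  \log n-\log L_t=Z_t+R_t-b\int_0^t\log L_s\,\dd s,
\]
or equivalently
\[
  Y_t^{(n)}=-Z_t-R_t+b\int_0^tY_s^{(n)}\,\dd s.
\]
Since $L_{s-}\ge n\ge\log n$, the bound (\ref{eq_Rbound}) holds again, and
$\eta_n\to0$ by Lemma \ref{lem_V}. By (\ref{eq_langevin}) and Gronwall's lemma,
$\sup_{t\le\tau_n}|Y_t^{(n)}-Y_t|\to0$ in probability. On $\{\tau_n<T\}$ we have
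$Y^{(n)}_{\tau_n}>n-e^{bT}\log n$, so $\pr(\tau_n<T)\to0$ as in Step 3.

It remains to exclude explosion. The map $k\mapsto k+(W_k-1)^+$ is increasing,
so for $m\le n$ the chain $L^{(m)}$ stays below $L^{(n)}$ and
$\zeta_m\ge\zeta_n$. Hence $\pr(\zeta_m\le T)\le\pr(\tau_n<T)\to0$ as
$n\to\infty$, and $\zeta_m=\infty$ almost surely for every $m$. Thus the
processes $Y^{(n)}$ have paths in $D_\rz[0,\infty)$ and converge to $Y$ locally
uniformly in probability. Lemma \ref{lem_limit} identifies the law of $Y$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem_poisson}
Let $F=F(s,z)$ be a predictable real-valued integrand and let $T>0$.
\begin{itemize}
\item[(i)] We have
\[
  \me\Big(1\wedge\int_0^T\!\!\int_E|F|\,\dd M\Big)
  \le\me\int_0^T\!\!\int_E(1\wedge|F|)\,\dd\mu\,\dd s.
\]
If the right-hand side is finite, then $\int_0^T\!\int_E|F|\,\dd M<\infty$
almost surely.
\item[(ii)] If $\sigma^2:=\me\int_0^T\!\int_EF^2\,\dd\mu\,\dd s<\infty$, then
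$I_t:=\II F\,\dd\Mt$, $t\le T$, is a c\`adl\`ag martingale which depends
linearly on $F$, and $\me(\sup_{t\le T}|I_t|)\le2\sigma$. Stopping $I$ at a
stopping time $\tau$ amounts to replacing $F$ by $F1_{\{s\le\tau\}}$. If also
$\me\int_0^T\!\int_E|F|\,\dd\mu\,\dd s<\infty$, then
$I_t=\II F\,\dd M-\II F\,\dd\mu\,\dd s$.
\end{itemize}
\end{lemma}

\begin{proof}
The compensation formula states that
$\me\int G\,\dd M=\me\int G\,\dd\mu\,\dd s$ for predictable $G\ge0$. Take
$G=(1\wedge|F|)1_{\{s\le T\}}$. Then (i) follows because
$1\wedge\sum_i|x_i|\le\sum_i(1\wedge|x_i|)$, and because $\sum_i|x_i|$ is finite
whenever $\sum_i(1\wedge|x_i|)$ is. Part (ii) lists the basic properties of the
compensated integral, with the isometry $\me(I_T^2)=\sigma^2$ combined with
Doob's $L^2$ inequality. For the compensation formula and the compensated
integral, see \cite[Chapter II, Section 3]{iw}.
\end{proof}

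\end{document}
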